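# Persistence of Random Walk Records: Sharp Asymptotics and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk is superior if its record never falls below the average record, and inferior if its record never exceeds that average. Ben-Naim and Krapivsky obtained the corresponding persistence exponents $\beta$ and $\alpha$ in one dimension by scaling analysis. We prove that the two probabilities, multiplied by $t^{\beta}$ and $t^{\alpha}$, converge to positive constants for every jump distribution with zero mean and finite variance. This result depends on using the exact average. If the average is replaced by its leading asymptote, the pure power laws hold if and only if the jumps $\Delta$ satisfy $\mathbb E[\Delta^2\ln(1+|\Delta|)]<\infty$. We also find the exponent of superior walks in every dimension, with the record defined as the largest distance from the origin. It is the smallest order at which a fractional derivative of the Brownian exit-time density vanishes at a point fixed by the average record.

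## I. Introduction

Records of independent random variables are a classical subject [1]. Among correlated sequences, random walks are the best understood case [2,3], and recent work has reached records in higher dimensions [4].

Ben-Naim and Krapivsky asked how long a record can stay on one side of its own average, first for independent variables [5] and then for one-dimensional random walks [6]. For random walks, they derived two persistence exponents from the diffusion approximation and a scaling ansatz. Such an argument cannot detect slowly varying corrections, and we shall see that these corrections are a real issue.

A closely related problem is survival next to a trap located at $c\sqrt t$, which is well understood for Brownian motion [7–10]. For random walks with $\mathbb E[\Delta^2\ln(1+|\Delta|)]<\infty$ and a receding trap, Greenwood and Perkins obtained the power law up to a slowly varying factor [11]. Denisov, Sakhanenko, Terveer and Wachtel proved a pure power law for exact square-root traps, assuming at least $2+\delta$ moments [12]. They also announce a sequel on general boundaries and weaker moment conditions, which we have not seen. These results concern the position of the walk, whereas superiority constrains its record.

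Let $x(t)$ be a walk with $x(0)=0$ and independent jumps distributed as $\Delta$, where $\mathbb E\Delta=0$ and $\mathbb E\Delta^2=1$. Symmetry is not assumed. The record is $r(t)=\max_{k\le t}x(k)$, and its average is $a(t)=\mathbb E\,r(t)\simeq A\sqrt t$ with $A=\sqrt{2/\pi}$. Here $\simeq$ means that the ratio tends to one. Let $S(t)$ be the probability that $r(k)\ge a(k)$ for all $k\le t$, and $I(t)$ the probability that $r(k)\le a(k)$ for all $k\le t$. The exponents $\beta=0.382258\ldots$ and $\alpha=0.241608\ldots$ of Ref. [6] are the smallest positive roots of

$$D_{2\beta+1}(A)=0,\qquad D_{2\alpha}(-A)=0,\tag{1}$$

where $D_\nu$ is the parabolic cylinder function.

**Our first result** is that, with no further assumption,

$$S(t)\simeq C_S\,t^{-\beta},\qquad I(t)\simeq C_I\,t^{-\alpha}.\tag{2}$$

The amplitudes $C_S,C_I\in(0,\infty)$ depend on the jump distribution.

**Our second result** shows that the exact average matters. Replace $a(t)$ by $A\sqrt t$ in both definitions, and assume $\mathbb P(\Delta\ge A)>0$ so that $S$ does not vanish. Then (2) holds if

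$$\mathbb E[\Delta^2\ln(1+|\Delta|)]<\infty,\tag{3}$$

and otherwise

$$t^\beta S(t)\to0,\qquad t^\alpha I(t)\to\infty.\tag{4}$$

**Our third result** concerns walks in $\mathbb R^d$ with zero mean and identity covariance. The record is now $r(t)=\max_{k\le t}|x(k)|$, with average $a(t)\simeq A_d\sqrt t$. Define

$$F(\lambda)=\frac{(\lambda/2)^{\nu/2}}{\Gamma(\nu+1)\,I_\nu(\sqrt{2\lambda})},\qquad f_q(z)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\lambda z}\lambda^qF(\lambda)\,d\lambda,\tag{5}$$

where $\nu=d/2-1$ and $I_\nu$ is the modified Bessel function. The fraction of superior walks obeys

$$S(t)=t^{-\beta_d+o(1)},\qquad f_{\beta_d}\big(1/A_d^2\big)=0.\tag{6}$$

Here $\beta_d$ is the smallest positive root, and $\beta_d<1$ for every $d$. For Brownian motion we also obtain the amplitude.

Section II establishes the property of the average record that underlies (2), and Section III uses it to analyze a moving trap. Sections IV and V deduce (2)–(4) for superior and inferior walks. Section VI treats higher dimensions, and Section VII concludes.

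Throughout, $C$ is a positive constant that may change from line to line. An event is *monotone* if raising any jump preserves it. We use the Harris inequality [13]: nondecreasing functions of independent variables are nonnegatively correlated.

## II. The Average Record

On the time scale $t$, the walk diffuses with the truncated variance

$$\sigma_t^2=\mathbb E[\Delta^2;\,|\Delta|\le\sqrt t\,],$$

which may approach one very slowly. Every doubling of time contributes a factor to a survival probability, so errors must be summable over doublings. We call a sequence $\epsilon_t$ *negligible* if $\sum_j\max_{2^j\le t\le 2^{j+1}}|\epsilon_t|<\infty$. For fixed $0<\eta\le1$, the sequence

$$\delta_t=t^{-1/2}+\mathbb E\Big[\Delta^2\min\big(|\Delta|/\sqrt t,\ \sqrt t/|\Delta|\big)^\eta\Big]\tag{7}$$

is negligible, because the sum of the last factor over $t=2^j$ is bounded uniformly in $\Delta$.

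A *clock* is a nondecreasing sequence $v_t\ge0$ with $v_{t+1}-v_t\to1$. It is *matched* if $v_{t+1}-v_t-\sigma_t^2$ is negligible. Shifting the index by one preserves this property, since $\sigma_t$ is monotone and bounded. The clock $v_t=t$ is matched exactly when $\sum_j(1-\sigma^2_{2^j})<\infty$, which is condition (3).

The average record always supplies a matched clock:

$$v_t=a(t)^2/A^2\quad\text{is matched.}\tag{8}$$

To prove this, we start from the Kac–Spitzer formula $a(t)=\sum_{k=1}^t\mathbb E[x(k)^+]/k$ [14]. We also use the mean central limit theorem [15]. It states that for a sum of centered, independent copies of $\xi$, the mean of a 1-Lipschitz function differs from its Gaussian value by at most $C\,\mathbb E|\xi|^3/\mathbb E\xi^2$.

Truncate the first $k$ jumps at $\sqrt k$ and center them. The mean absolute change in $x(k)$ is at most $2k\,\mathbb E[|\Delta|;|\Delta|>\sqrt k]\le2\sqrt k\,\delta_k$. The new jumps have variance $\sigma_k^2+O(1/k)$ and third absolute moment $O(\sqrt k\,\delta_k)$. Hence

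$$a(k)-a(k-1)=\frac{\sigma_k+O(\delta_k)}{\sqrt{2\pi k}}.\tag{9}$$

Summation gives

$$\Big|\frac{a(t)}{A\sqrt t}-\sigma_t\Big|\le\frac C{\sqrt t}\sum_{k\le t}\frac{\sigma_t-\sigma_k+\delta_k}{\sqrt k}.$$

For $2^j\le t\le2^{j+1}$, the terms with $2^{j-l}\le k\le 2^{j-l+1}$ contribute at most $C2^{-l/2}(\sigma_{2^{j+1}}-\sigma_{2^{j-l}}+\delta_{2^{j-l}})$. The sum over $j$ is at most $C(l+1)2^{-l/2}$, which is summable in $l$. The left-hand side is therefore negligible. Multiplying (9) by $[a(k)+a(k-1)]/A^2$ proves (8).

## III. A Moving Trap

Fix a clock and a number $c<1$, and place a trap at $g(t)=c\sqrt{v_t}$. Let $p$ be the smallest positive root of $D_p(c)=0$, and set

$$\psi(z)=e^{z^2/4}D_p(z),\qquad V(x,v)=v^{p/2}\psi(x/\sqrt v).$$

We use the following standard facts [8,12].

- The root satisfies $0<p<2$, and $p-1$ has the sign of $c$.
- The function $\psi$ vanishes at $c$ and increases on $[c,\infty)$. Also $\psi^{(j)}(z)=O(z^{p-j})$ as $z\to\infty$.
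- The second derivative $\psi''$ equals $p(p-1)$ times a positive function.
- The backward diffusion equation $V_v+\frac12V_{xx}=0$ holds.

We modify $\psi$ smoothly on $z<c-1$ so that it vanishes for $z<c-2$.

Let the walk start from $y$ at time $s$. A *survival family* consists of monotone events $\mathcal E_t$, $t\ge N$. The event $\mathcal E_N$ is determined by the walk up to time $N$ and implies $x(N)\ge g(N)$, and

$$\mathcal E_{t+1}=\mathcal E_t\cap\{x(t+1)\ge g(t+1)\}.$$

We prove three statements. The last two apply to any survival family whose events all have positive probability.

**(a)** For a matched clock, uniformly in $s$ and $y$,

$$\mathbb P\big(x(k)\ge g(k),\ s<k\le t\big)\le C\big[(1+s+y^2)/t\big]^{p/2}.\tag{10}$$

**(b)** For a matched clock, there is $M\in(0,\infty)$ such that for all $u\in[-\infty,\infty)$,

$$t^{p/2}\,\mathbb P\big(\mathcal E_t,\,x(t)\ge u\sqrt t\big)\to M\kappa(u),\qquad \kappa(u)=\frac{\int_{\max(u,c)}^\infty\psi\,e^{-z^2/2}dz}{\int_c^\infty\psi^2e^{-z^2/2}dz}.\tag{11}$$

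**(c)** If the clock eventually has unit increments and (3) fails, then $t^{p/2}\mathbb P(\mathcal E_t)$ tends to infinity for $c<0$ and to zero for $c>0$.

As in Refs. [12,16], we treat $V$ as an approximate martingale. Put

$$M_t=\mathbb E[V(x(t),v_t);\mathcal E_t],\qquad P_t=t^{p/2}\mathbb P(\mathcal E_t),\qquad Q_t=t^{p/2-1}\mathbb E[x(t)^2;\mathcal E_t].$$

In the estimates below, $t\ge N$ is a large power of two.

*A lower bound on $M_t$.* The function $V(x,v_t)\mathbf 1\{x\ge g(t)\}$ is nondecreasing in $x$. If $t\ge2(s+y^2)$, its mean is at least $t^{p/2}/C$ by the central limit theorem. The Harris inequality gives

$$P_t\le CM_t.\tag{12}$$

*Time spent near the trap.* For all $w\ge0$,

$$\sum_{k=t}^{2t-1}\mathbb P\big(\mathcal E_k,\ x(k)-g(k)\le w\big)\le C\min\{(1+w)^2,t\}\,\mathbb P(\mathcal E_t).\tag{13}$$

The bound by $t$ is trivial. Let $n=\lceil n_0(1+w)^2\rceil$ with $n_0$ a large constant; we may assume $n\le t$. In $n$ steps the trap moves by at most $Cn/\sqrt t\le C\sqrt n$. By the central limit theorem, a walk within $w$ of the trap is absorbed within $n$ steps with probability bounded below. The visits can thus be covered by a geometrically bounded number of windows of length $n$, which proves (13).

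*One doubling of time.* Take $\eta=2-\max(p,1)$ in (7). Let $t\le k<2t$ and $x\ge g(k)$, and expand $V(x+\Delta,v_{k+1})$ in $\Delta$.

For $|\Delta|\le\sqrt k$, the remainder after second order is $O(t^{(p-3)/2}|\Delta|^3)$. For $|\Delta|>\sqrt k$, the remainder after first order is $O(t^{p/2}|\Delta/\sqrt t|^{2-\eta})$, because $\psi'$ varies by at most $Ch^{1-\eta}$ on any interval of length $h\ge1$. The linear term has zero mean. In the clock variable, $V_{vv}$ and $V_{xxv}$ are $O(t^{p/2-2})$. Therefore, uniformly in $x$,

$$\mathbb EV(x+\Delta,v_{k+1})-V(x,v_k)=\tfrac12(\sigma_k^2-v_{k+1}+v_k)V_{xx}(x,v_k)+O(t^{p/2-1}\delta_t).$$

We must also remove the absorbed walks. A jump $\Delta$ can absorb only a walk within $|\Delta|+1$ of the trap, and it lands at most that far beyond the trap. At the landing point, $|V|\le Ct^{(p-1)/2}\min(|\Delta|+1,\sqrt t)$. The jump is independent of the past, so (13) bounds the total contribution of these walks by

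$$CP_t\,t^{-1/2}\,\mathbb E\big[\min(|\Delta|+2,\sqrt t)^3\big]\le C\delta_tP_t.$$

Altogether,

$$M_{2t}-M_t=\frac12\sum_{k=t}^{2t-1}(\sigma_k^2-v_{k+1}+v_k)\,\mathbb E[V_{xx}(x(k),v_k);\mathcal E_k]+O(\delta_tP_t).\tag{14}$$

Since $|V_{xx}|\le Ct^{p/2-1}$, Eqs. (12) and (14) yield

$$|M_{2t}-M_t|\le\epsilon_tM_t.\tag{15}$$

The sequence $\epsilon_t$ tends to zero and does not depend on the family. It is negligible if the clock is matched.

Independence of the jumps also gives $Q_{2t}\le2^{p/2-1}(Q_t+P_t)$. Because $p<2$ and $M_{2t}/M_t\to1$, each fixed family satisfies

$$P_t+Q_t\le CM_t.\tag{16}$$

*Proof of (a).* Switch the trap on only at the first sufficiently large power of two $N\ge2(s+y^2)$. This increases the survival probability, and $M_N\le CN^{p/2}$. Equations (12) and (15) give $P_t\le CN^{p/2}$ at all later powers of two. Monotonicity covers the intermediate times, and (10) is trivial for $t<N$.

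*Proof of (b).* By (15), $M_t$ converges along powers of two to some $M\in(0,\infty)$.

Consider Brownian motion started from $z$ at time one. Let $b_L(z)$ be the probability that it stays above the curve $c\sqrt t$ until time $L$ and ends above $u\sqrt L$. In logarithmic time the scaled motion is an Ornstein–Uhlenbeck process killed at $c$. Its generator is self-adjoint with discrete spectrum, and the positive eigenfunction $\psi$ is its ground state, with decay rate $p/2$. The spectral expansion gives $L^{p/2}b_L(z)\to\kappa(u)\psi(z)$, uniformly for bounded $z$.

Given a large time $n$, choose a power of two $t$ with $L=n/t\in[L_0,2L_0)$, and condition on $x(t)$. By (10) and (16), positions above $K\sqrt t$ contribute $O(K^{p-2})$ both to $n^{p/2}\mathbb P(\mathcal E_n)$ and to $M_t$. For the remaining positions, the invariance principle replaces the conditional probability by $b_L(x(t)/\sqrt{v_t})$, with a uniformly small error. Letting $n\to\infty$, then $L_0\to\infty$, and then $K\to\infty$ proves (11).

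*Proof of (c).* Hölder's inequality gives $M_t\le CP_t^{1-p/2}(P_t+Q_t)^{p/2}$. By (16), $P_t$ and $M_t$ are therefore comparable. For a large fixed $K$ and $t\le k<2t$,

$$\mathbb P\big(\mathcal E_k,\,x(k)\le K\sqrt t\big)\ge\mathbb P(\mathcal E_{2t})-t^{-p/2}(P_t+Q_t)/K^2\ge t^{-p/2}M_t/C.$$

As $\psi''$ has a fixed sign, (14) becomes

$$M_{2t}/M_t=1-(p-1)\,\theta_t\,(1-\sigma_t^2)+\text{a negligible term},$$

with $\theta_t$ between two positive constants. The series $\sum_j(1-\sigma_{2^j}^2)$ diverges, so $\ln M_t$ diverges with the sign of $1-p$. Monotonicity again covers the intermediate times.

In particular, for a trap at $c\sqrt t$ with $0\ne c<1$, condition (3) is necessary and sufficient for a pure power law.

## IV. Superior Walks

We treat both baselines together, writing $b(t)$ for either $a(t)$ or $A\sqrt t$. In both cases $b(t)\le\ell t$ for some $\ell>0$ with $\mathbb P(\Delta\ge\ell)>0$: take $\ell=\mathbb E\Delta^+$ or $\ell=A$. Hence $S(t)>0$ for all $t$.

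We apply Section III to the trap $g(t)=b(t-1)$, with $g(0)=0$. Thus $c=A$, $p=2\beta+1$, and $0<\beta<1/2$. Until the last paragraph of this section, the clock is assumed to be matched.

Let $(\tau_i,h_i)$ be the times and heights of the successive strict records, with $(\tau_0,h_0)=(0,0)$. Finite variance implies $\mathbb P(\tau_1>n)\simeq c_0n^{-1/2}$ with $c_0>0$, and likewise for the walk $-x$. It also implies

$$\phi_n(y):=\mathbb P(\tau_1>n,\ x(n)\ge-y)\le C\min\Big\{\frac1{(n+1)^{1/2}},\frac{(1+y)^2}{(n+1)^{3/2}}\Big\}\tag{17}$$

for $y\ge0$; see Section 2.2 and Lemma 2.2 of Ref. [17].

Call a record point *good* if $h_i\ge b(\tau_i-1)$. Call it a *rescue* if

$$h_{i-1}<b(\tau_i-1)\le h_i,$$

so that the record had fallen behind and a single jump restored it. Let $\mathcal G_n$ be the event that all record points up to time $n$ are good and $r(n)\ge b(n)$. Since $b$ is nondecreasing, the walk is superior up to time $n$ exactly when $\mathcal G_n$ occurs with no rescue. We first analyze $\mathcal G_n$ and then show that rescues change only the amplitude.

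*Rearranging the jumps.* Start from a record point $(s,y)$. Let $U_{s,y}(m,dh)$ be the probability of a record point at time $m$ with height in $dh$, all record points after the start being good. Then

$$U_{s,y}(m,dh)=\mathbb P\big(x(j)>y\text{ and }x(j)\ge g(j)\text{ for }s<j\le m;\ x(m)\in dh\big).\tag{18}$$

This follows from Tanaka's rearrangement [18], a discrete relative of Pitman's $2r-x$ transformation [19]. Reverse the order of the jumps between each pair of consecutive record times. The record points become the points that lie strictly below all later points of the path. This map is a measure-preserving bijection onto the paths that stay above $y$.

The new path satisfies $x(j)\ge x(\tau_i)=h_i$ for $\tau_{i-1}<j\le\tau_i$. Because $g$ is nondecreasing, it avoids the trap exactly when all the record points were good. This proves (18), whose events form a survival family once $g$ exceeds $y$.

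*The probability of $\mathcal G_n$.* From the starting point $(s,y)$, this probability is

$$G_n(s,y)=\sum_{m=s}^nU_{s,y}\big(m,[b(n),\infty)\big)\,\mathbb P(\tau_1>n-m).\tag{19}$$

Equation (11) and dominated convergence, which applies because $\beta<1/2$, give

$$n^\beta G_n(s,y)\to c_0\,M(s,y)\int_0^1\frac{\kappa(A/\sqrt\xi)\,d\xi}{\xi^{\beta+1/2}(1-\xi)^{1/2}}.\tag{20}$$

We set $M(s,y)=0$ if survival is impossible. Paths whose jumps are all at least $\ell$ show that $M(0,0)>0$.

We also need the uniform bound

$$G_n(s,y)\le C(1+y)^{2\beta}n^{-\beta}\qquad\text{for }y\ge g(s).\tag{21}$$

Put $N=s+\lceil(1+y)^2\rceil\le C(1+y)^2$. Let $\tau^-$ be the first positive time at which a walk from the origin is nonpositive. Then $\mathbb P(\tau^->N)\le CN^{-1/2}$, and Wald's identity gives

$$\mathbb E[x(N)^2;\tau^->N]\le\mathbb E\min(\tau^-,N)\le C\sqrt N.$$

Applying (10) at time $s+N$, we find for $m\ge s+N$ that

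$$U_{s,y}(m,\mathbb R)\le C(N/m)^{p/2}\,\mathbb E[1+x(N)^2/N;\tau^->N]\le CN^\beta m^{-\beta-1/2}.$$

For smaller $m$, we have $U_{s,y}(m,\mathbb R)\le C(m-s+1)^{-1/2}$. When $n\ge4N$, the sum (19) is thus at most $C(N/n)^{1/2}+C(N/n)^\beta$. When $n<4N$, the bound (21) is trivial.

*Late rescues are rare.* Let $W(k,dh)$ be the probability of a rescue at time $k$ and height $dh$, all earlier record points being good. We claim that

$$\Sigma=\sum_k\int(1+h)^{2\beta}\,W(k,dh)<\infty.\tag{22}$$

Let $\pi_k(y)$ be the probability that all record points up to time $k$ are good and that $b(k)-y\le x(k)\le r(k)<b(k)$. Conditioning on the rescuing jump gives

$$\Sigma\le\sum_k\mathbb E\big[(1+b(k)+\Delta)^{2\beta}\pi_k(\Delta);\ \Delta>0\big].$$

It suffices to show that for large powers of two $t$, with $Y=1+y$,

$$\sum_{k=t}^{2t-1}\pi_k(y)\le C\,t^{1-\beta}\min(1,Y/\sqrt t)^3.\tag{23}$$

Indeed, with $Y=1+|\Delta|$, the block $[t,2t)$ then contributes at most $C\,\mathbb E[Y^2\min(Y/\sqrt t,\sqrt t/Y)]$ to $\Sigma$. These contributions sum to at most $C\,\mathbb EY^2$.

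To prove (23), write $U=U_{0,0}$ and decompose at the last record point:

$$\pi_k(y)\le\sum_{m\le k}\int U(m,dh)\,\mathbf 1\{h<b(k)\le h+y\}\,\phi_{k-m}(y).$$

Since $U(m,\mathbb R)\le C(m+1)^{-\beta-1/2}$, the first bound in (17) gives $\pi_k(y)\le Ck^{-\beta}$. This settles the case $Y\ge\sqrt t$.

Now let $Y<\sqrt t$. The increments of $b$ are of order $t^{-1/2}$, so for each $h$ the indicator admits at most $CY\sqrt t$ values of $k\in[t,2t)$. We divide the points $(m,h)$ into three groups.

1. Points with $m<t/2$ have total $U$-mass at most $Ct^{1/2-\beta}$. They contribute at most $Ct^{1/2-\beta}\cdot Y\sqrt t\cdot Y^2t^{-3/2}$.

2. Points with $t/2\le m<2t$ and $h-g(m)\le Y$ have mass at most $CY^2t^{-\beta-1/2}$, by (13) and (18). Their weight is at most $\sum_n\phi_n(y)\le CY$.

3. Points with $t/2\le m<2t$ and $w<h-g(m)\le2w$, where $w=2^lY$, have mass at most $Cw^2t^{-\beta-1/2}$. The condition $b(k)>h$ forces $k-m+1\ge w\sqrt t/C$, and hence $w\le C\sqrt t$. These points contribute at most
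$$C\sum_w w^2t^{-\beta-1/2}\cdot Y\sqrt t\cdot Y^2(w\sqrt t)^{-3/2}=CY^3t^{-\beta-3/4}\sum_w w^{1/2}.$$

Each group contributes at most $CY^3t^{-\beta-1/2}$. This proves (23), and with it (22).

*Existence of the amplitude.* Let $W^*\le W$ be the part of $W$ that describes the first rescue. By the Markov property,

$$S(n)=G_n(0,0)-\sum_{k\le n}\int W^*(k,dh)\,G_n(k,h).$$

Equations (20)–(22) and dominated convergence show that $n^\beta S(n)$ has a finite limit $C_S$.

*Positivity of the amplitude.* By (21) and (22), we can fix $N$ so that, for large $n$, walks with a rescue after time $N$ carry at most half of the probability of $\mathcal G_n$. The other walks in $\mathcal G_n$ satisfy $r(k)\ge b(k)$ for $N\le k\le n$. This condition and superiority up to time $N$ are both monotone events. The Harris inequality gives

$$S(n)\ge\tfrac12S(N)\,G_n(0,0),$$

so $C_S>0$. In view of (8), this proves (2) for superior walks. It also covers the baseline $A\sqrt t$ under condition (3).

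Finally, suppose that $b(t)=A\sqrt t$ and (3) fails. Equations (18) and (19) remain valid, and statement (c) gives $U(m,\mathbb R)=o(m^{-\beta-1/2})$. Hence $S(n)\le G_n(0,0)=o(n^{-\beta})$, as stated in (4).

## V. Inferior Walks

As observed in Ref. [6], a record stays below a nondecreasing baseline exactly when the position does. Thus $I(t)$ is the probability that the walk $-x$ avoids the trap $g=-b$. Here $c=-A$ and $p=2\alpha$. The walk $-x$ has the same truncated variance as $x$, and $I(t)\ge\mathbb P(\Delta\le0)^t>0$.

For $b=a$, the clock is matched by (8), and (11) with $u=-\infty$ gives (2). For $b=A\sqrt t$, statement (b) applies when (3) holds, and statement (c) gives $t^\alpha I(t)\to\infty$ when it fails. This completes the proof of the first two results.

## VI. Higher Dimensions and Extensions

The rearrangement of Section IV does not apply to the distance from the origin, so we work with passage times. We begin with Brownian motion $B$ in $\mathbb R^d$.

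*Passage times.* Let $T_\rho$ be the first time at which $|B|$ exceeds $\rho$. The Laplace transform of $T_1$ is the function $F$ in (5), and [20]

$$F(\lambda)=\prod_{n\ge1}\frac1{1+\omega_n\lambda},\qquad\sum_n\omega_n=\frac1d,\qquad\sum_n\omega_n^2=\frac2{d^2(d+2)},\tag{24}$$

with $\omega_n>0$. The two sums follow from the Taylor expansion of $I_\nu$. The density $f=f_0$ of $T_1$ is a convolution of exponential densities, so it is positive and unimodal. Also $F$ decays faster than any power on the contour in (5), so $f_q$ is entire in $q$.

By scaling, the record at time one has the law of $T_1^{-1/2}$. Therefore

$$A_d=\pi^{-1/2}\int_0^\infty\lambda^{-1/2}F(\lambda)\,d\lambda.$$

For the random walk, $a(t)\simeq A_d\sqrt t$ follows from the invariance principle and Doob's inequality.

Rotational symmetry makes the increments of $T_\rho$ independent. Hence $Z_u=e^{-u}T_{e^{u/2}}$ is a stationary Markov process, with

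$$\mathbb E_z\,e^{-\lambda Z_u}=e^{-\lambda ze^{-u}}F(\lambda)/F(\lambda e^{-u}).\tag{25}$$

Equivalently, $dZ=-Z\,du+dJ$, where $J$ is a subordinator with no drift and jump density $\sum_n\omega_n^{-1}e^{-z/\omega_n}$. This representation is known [21], and related questions about the growth of subordinators are studied in Ref. [22].

Let $\Pi(u)$ be the stationary probability that $Z$ stays in $[0,\zeta]$ for a time $u$. Let $\Pi_z(u)$ be the same probability from the starting point $z$; it is nonincreasing in $z$. With $\zeta=1/A_d^2$, Brownian motion is superior throughout $[1,t]$ with probability $\Pi(\ln t)$. We show that for every $\zeta>0$,

$$\Pi(u)\simeq\mathcal C\,e^{-\gamma u},\qquad \mathcal C=\frac{f(\zeta)\,f_{\gamma-1}(\zeta)}{\gamma\,\big|\partial_qf_q(\zeta)\big|_{q=\gamma}},\tag{26}$$

where $\gamma$ is the smallest positive zero of $q\mapsto f_q(\zeta)$.

*Exponential decay.* We use Proposition 2.3 of Champagnat and Villemonais [23], which applies to almost surely absorbed Markov processes. Suppose that there are a time $u_0$ and a probability measure $\chi$ such that, for all $z\in[0,\zeta]$ and $u\ge0$,

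$$\mathbb P_z(Z_{u_0}\in\cdot\,,\text{ survival to }u_0)\ge\chi(\cdot)/C,\qquad\int\Pi_y(u)\,\chi(dy)\ge\Pi_z(u)/C.\tag{27}$$

Then, for some $\gamma>0$, the function $e^{\gamma u}\Pi_z(u)$ converges uniformly to a bounded positive limit. In our case absorption is certain, because jumps larger than $\zeta$ occur.

Take $\epsilon\le\zeta/3$, let $\chi$ be uniform on $[\epsilon/2,\epsilon]$, and choose $u_0\ge1$ with $\zeta e^{-u_0}\le\epsilon/8$. Let $J'$ collect the jumps of $J$ below a cutoff smaller than $\epsilon/4$. The ratio $J'_u/u$ is a reverse martingale whose mean vanishes with the cutoff. For a small cutoff, we thus have $J'_u\le\epsilon u/(8u_0)$ for all $u$, with probability at least $1/2$. The process driven by $J'$ then survives and ends below $\epsilon/4$.

Require in addition exactly one larger jump, occurring during $[u_0-1,u_0]$. This gives $Z_{u_0}$ a density bounded below on $[\epsilon/2,\epsilon]$. The resulting paths survive, since $e^uZ_u$ is nondecreasing and $e\epsilon<\zeta$. This proves the first condition in (27), and shows that $\Pi_\zeta(1)>0$.

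For the second condition, the Markov property gives

$$\Pi_\zeta(1)\Pi_0(u)\le\Pi_0(u+1)\le\mathbb P_0(Z_1<\epsilon)\,\Pi_0(u)+\Pi_\epsilon(u).$$

Since $Z_1>0$ almost surely, we can choose $\epsilon$ with $\mathbb P_0(Z_1<\epsilon)\le\Pi_\zeta(1)/2$. Then $\Pi_\epsilon(u)\ge\frac12\Pi_\zeta(1)\Pi_0(u)$, which implies the second condition. Hence $\Pi(u)\simeq\mathcal Ce^{-\gamma u}$ for some $\mathcal C,\gamma>0$.

*The exponent and the amplitude.* The process $Z$ leaves $[0,\zeta]$ by a jump. The time-reversed process $\hat Z_u=Z_{(-u)-}$ has no upward jumps, so it leaves exactly at $\zeta$. Let $\theta$ be its exit time.

For $q<0$,

$$f_q(z)=\frac1{\Gamma(-q)}\int_0^z(z-y)^{-q-1}f(y)\,dy>0,$$

and $f_q/f$ is bounded on $(0,\zeta]$ by unimodality. The Laplace transform of $f_q$ is $\lambda^qF(\lambda)$. By (25), the measure $f_q(z)dz$ therefore evolves in time $u$ into $e^{-qu}f_q(z)dz$. It follows that $e^{qu}f_q(\hat Z_u)/f(\hat Z_u)$ is a martingale, conditionally on $\hat Z_0$.

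Stopping at $\theta$ and integrating over $\hat Z_0<\zeta$ gives

$$f_q(\zeta)\,\Lambda(q)=f(\zeta)f_{q-1}(\zeta),\tag{28}$$

where

$$\Lambda(q)=\mathbb E[e^{q\theta};\hat Z_0<\zeta]=\Pi(0)+q\int_0^\infty e^{qu}\,\Pi(u)\,du.$$

The function $\Lambda$ is positive and analytic for $q<\gamma$, so (28) extends to that range. There $f_q(\zeta)$ has the sign of $f_{q-1}(\zeta)$, and by induction it is positive. As $q\uparrow\gamma$, we have $\Lambda(q)\simeq\gamma\,\mathcal C/(\gamma-q)$, while the right-hand side of (28) has a positive limit. Hence $\gamma$ is the first zero of $f_q(\zeta)$, this zero is simple, and (26) follows.

*The bound $\beta_d<1$.* From now on $\zeta=1/A_d^2$, so that $\gamma=\beta_d$. The function $\omega\mapsto\omega^{-1}\ln(1+\omega\lambda)$ is convex. Jensen's inequality with weights $d\,\omega_n$, together with (24), gives

$$F(\lambda)\le\Big[1+\frac{2\lambda}{d(d+2)}\Big]^{-(d+2)/2}.$$

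Therefore $A_d^2<\mathbb E\,T_1^{-1}=\int_0^\infty F\,d\lambda\le d+2$.

Next, let $\mathbf e$ be a unit vector. Consider a Brownian bridge of duration $t$ from $0$ to $(1-\epsilon t)\mathbf e$. By time inversion, it stays in the unit ball with probability

$$\mathbb P\big(|(1/t-\epsilon)\mathbf e+B_u|<1/t+u\ \text{ for all }u\ge0\big).$$

This expression is nonincreasing in $t$, by the triangle inequality. It is also the ratio of the killed and free heat kernels, and $f(t)$ is the flux of the killed kernel through the sphere. Dividing by $\epsilon$ and letting $\epsilon\to0$, we find that $t^{1+d/2}e^{1/(2t)}f(t)$ is nonincreasing.

Consequently $f'(t)<0$ for $t>1/(d+2)$. Since $\zeta>1/(d+2)$, we have $f_1(\zeta)=f'(\zeta)<0$, and so $\beta_d<1$.

*Random walks: upper bound.* Fix $0<q<\beta_d$ and a large number $L$. Let $\theta_0$ be the exit time from a large ball. Define recursively $\rho_i=|x(\theta_i)|$, with $\theta_{i+1}$ the first time at which $|x|>L\rho_i$. Let $E_i$ be the event that $r(k)\ge a(k)$ for $\theta_i\le k<\theta_{i+1}$.

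This event implies $r(\theta_i+j)\ge\min\{a(j),L\rho_i\}$ for all $j\ge0$. By the invariance principle, its conditional probability given the past is at most

$$\Pi_0(2\ln L)+o(1)\le CL^{-2\beta_d}+o(1)$$

as $\rho_i\to\infty$.

On $E_i$ we also have $\theta_{i+1}\le CL^2\rho_i^2$. An overshoot $\rho_{i+1}>2L\rho_i$ requires a final jump longer than $\rho_{i+1}/2$. Therefore

$$\mathbb E\big[(\rho_{i+1}/\rho_i)^{2q};E_i\,\big|\,\text{past}\big]\le CL^{2(q-\beta_d)}+CL^2\rho_i^2\,\mathbb E\big[(|\Delta|/\rho_i)^{2q};|\Delta|>L\rho_i\big]+o(1).$$

Because $q<1$, finite variance makes the middle term vanish as $\rho_i\to\infty$. Choosing first $L$ and then the initial ball large, we make the right-hand side smaller than one.

Thus $\rho_i^{2q}\mathbf 1\{E_0\cap\dots\cap E_{i-1}\}$ is a nonnegative supermartingale, and its initial mean is finite by Wald's identity. If the walk is superior up to a large time $t$, this supermartingale reaches $[a(t)/L]^{2q}$. The maximal inequality gives $S(t)\le Ct^{-q}$.

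*Random walks: lower bound.* Take $\zeta'<\zeta$, with exponent $\gamma'\ge\beta_d$ in (26). Since $f_q(\zeta)$ changes sign at $\beta_d$, we have $\gamma'\to\beta_d$ as $\zeta'\uparrow\zeta$.

With positive probability, the walk is superior up to a record time $\theta_0$ at which $\rho_0$ is large and $\theta_0\le\zeta'\rho_0^2/2$. If the jumps are unbounded, one long first jump suffices. Otherwise, take many jumps very close to a point of maximal norm $\ell$ in the support. This works because $a(k)<k\ell$ for $k\ge2$, while $a(1)=\ell$ only if $r(1)=\ell$ almost surely.

Define the later times $\theta_i$ as before. Call stage $i$ successful if $E_i$ occurs and $\theta_{i+1}\le\zeta'\rho_{i+1}^2/2$. Now start $Z$ from $\zeta'/2$. By (27) and the asymptotics of $\Pi_z$, it stays below $\zeta'$ until time $2\ln L$ and ends below $\zeta'/3$ with probability at least $L^{-2\gamma'}/C$, where $C$ does not depend on $L$.

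These Brownian paths meet the conditions for success with strict margins. By the invariance principle, each stage that follows successful ones thus succeeds with probability at least $L^{-2\gamma'}/(2C)$, provided $\rho_0$ is large. After $i$ successes the record is at least $L^i\rho_0$, so the walk is superior up to time $L^{2i}$. Hence

$$\limsup_{t\to\infty}\frac{-\ln S(t)}{\ln t}\le\gamma'+\frac{\ln 2C}{2\ln L}.$$

Letting $L\to\infty$ and then $\zeta'\uparrow\zeta$ completes the proof of (6).

*Explicit cases.* The inverse Laplace transform of $\lambda^qe^{-k\sqrt{2\lambda}}$ is proportional to $z^{-q-1}e^{-k^2/4z}D_{2q+1}(k/\sqrt z)$. For $d=1$, where the record is $\max|x|$, we have $F=1/\cosh\sqrt{2\lambda}$. For $d=3$, we have $F=\sqrt{2\lambda}/\sinh\sqrt{2\lambda}$. Expanding in exponentials turns (6) into

$$\sum_{n\ge0}(-1)^ne^{-(2n+1)^2A_1^2/4}\,D_{2\beta_1+1}\big((2n+1)A_1\big)=0,\qquad A_1=\sqrt{\frac\pi2},$$

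$$\sum_{n\ge0}e^{-(2n+1)^2A_3^2/4}\,D_{2\beta_3+2}\big((2n+1)A_3\big)=0,\qquad A_3=\frac{\pi^2}{4}\sqrt{\frac2\pi}.$$

The proof of (26) used only the following properties. The subordinator $J$ has no drift and a continuous positive jump density of infinite mass, $f$ is positive and unimodal, and $F$ decays rapidly. These also hold for the maximum of a stable Lévy process of index $1<\mu\le2$ with no upward jumps. In that case $Z_u=e^{-u}T_{e^{u/\mu}}$ and $F=\exp(-\lambda^{1/\mu})$, and the average record corresponds to $\zeta=\Gamma(1+1/\mu)^\mu$.

Equation (26) therefore gives the superior exponent for these processes, which form a continuous-time special case of the Lévy flight problem posed in Ref. [3]. At $\mu=2$ it reduces to $D_{2\beta+1}(A)=0$, in agreement with (1).

## VII. Conclusions

In one dimension, the fractions of superior and inferior walks follow pure power laws whenever the jumps have zero mean and finite variance. The reason is a cancellation. The effective variance of the walk may converge slowly, but the average record tracks it up to an error that is summable over doublings of time. The asymptote of the average lacks this property unless the logarithmic moment (3) is finite.

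In higher dimensions, time reversal of the passage times removes the overshoot and yields an exact equation for the superior exponent. This exponent is smaller than one, which is why finite variance suffices for universality in every dimension.

For the distance record, we have proved convergence of the amplitude only for Brownian motion, and the corresponding question for random walks remains open. So do the corrections to (2), and the exponents for Lévy flights with jumps in both directions.
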